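\documentclass[a4paper,12pt]{amsart}

\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true, allcolors=blue]{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\W}{\mathbb{W}}
\newcommand{\bbS}{\mathbb{S}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bone}{\mathbf{1}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\hcL}{\widehat{\mathcal{L}}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\ovcM}{\overline{\mathcal{M}}}
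\newcommand{\ev}{\operatorname{ev}}
\newcommand{\vir}{\mathrm{vir}}
\newcommand{\tw}{\mathrm{tw}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\Fl}{\operatorname{Fl}}
\newcommand{\Gr}{\operatorname{Gr}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Hyp}{\operatorname{Hyp}}
\newcommand{\Res}{\operatorname{Res}}

\title[The mirror theorem for partial flag bundles]{A short proof of the mirror theorem for partial flag bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the mirror theorem of Ciocan-Fontanine and Koto for the partial flag bundles of a possibly non-split vector bundle.
Quantum Riemann--Roch reduces it to trivial Grassmann bundles, which we treat by a direct localization computation.
The proof uses neither the abelian/nonabelian correspondence nor any earlier mirror theorem.
\end{abstract}

\maketitle

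\tableofcontents

\section{Introduction}

The genus zero Gromov--Witten invariants of a smooth projective variety $X$ are recorded by its Givental cone $\cL_X$ \cite{Givental:symplectic}, and a \emph{mirror theorem} exhibits an explicit family of points on this cone.
Such theorems are known for the following spaces, among others.
\begin{itemize}
\item Grassmannians and partial flag varieties \cite{BCFK:two,BCFK:ab,CFKS,CFKim}.
\item Toric bundles \cite{Brown} and partial flag bundles \cite{Oh,CLS} built from direct sums of line bundles.
\item Non-split projective bundles \cite{IK} and toric bundles \cite{Koto}.
\end{itemize}
Ciocan-Fontanine and Koto \cite[Theorem 4.1]{CFKoto} proved a mirror theorem for all partial flag bundles.
We give a simpler proof of their result, which is Theorem~\ref{thm:main} below.
For Grassmann bundles it reads as follows.

\begin{theorem}[Special case of Theorem \ref{thm:main}]
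Let $V$ be a vector bundle on a smooth projective variety $B$, with $V^\vee$ globally generated, and let $0<r<\rank V$.
Suppose that $z\cdot I^\lambda$ is a point of the $(\C^\times)^r$-equivariant Givental cone of $V^{\oplus r}$ whose coefficients are symmetric polynomials in the equivariant parameters $\lambda_1,\dots,\lambda_r$.
Then
\[
z\sum_{k\in\Z_{\geq0}^r}
\frac{((-1)^{r-1}q)^{\sum_ik_i}\,e^{t\sum_i(H_i+k_iz)/z}\,I^{H+kz}}{\prod_{i}\prod_{\delta}\prod_{c=1}^{k_i}(H_i+\delta+cz)}
\prod_{i<j}\frac{H_i-H_j+(k_i-k_j)z}{H_i-H_j}
\]
is a point of $\cL_{\Gr(r,V)}$.
Here $\delta$ runs over the Chern roots of $V$, and the $H_i$ are those of the dual tautological subbundle.
\end{theorem}

The proof in \cite{CFKoto} embeds the flag bundle in a trivial one and passes to the abelian quotient.
For this it establishes an abelian/nonabelian correspondence for trivial flag bundles, from the correspondence of Frobenius manifolds in \cite{CFKS}, Brown's mirror theorem, localization and Birkhoff factorization.
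It then proves a twisted toric mirror theorem by a reduction to a miniversal family.

Our proof has two steps and involves no abelian quotient.
In the first, we cut the flag bundle out of $B\times\prod_m\Gr(r_m,N)$.
Conjugation by a quantum Riemann--Roch operator then reduces the theorem to the case of a single product $B\times\Gr(r,N)$, which is Proposition~\ref{prop:product}.

In the second step we prove that case by torus localization, for an arbitrary symmetric family $f(\lambda)$ on $\cL_B$.
The main observation is that the candidate point restricts on each fixed component to
\[
\exp\bigl(q(D_1+\dots+D_r)/z\bigr)f,
\]
where $D_i$ is the shift $\lambda_i\mapsto\lambda_i+z$ followed by multiplication by a function regular at $z=0$.
Every operator of this form preserves $\cL_B$.
The nonabelian factor only conjugates the $D_i$ by the Vandermonde determinant and inserts a sign.
The recursion between fixed components follows by shifting the summation index.

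We quote four general results, all of which are also used in \cite{CFKoto}: the ruling of the Givental cone, quantum Riemann--Roch, functoriality of virtual classes, and virtual localization.
Several ideas come from earlier work.
Embedding $V$ in a trivial bundle and removing the resulting twist by quantum Riemann--Roch is the method of Iritani and Koto \cite{IK}, followed in \cite{Koto,CFKoto}.
Flag varieties were treated as zero loci in products of Grassmannians in \cite{BCFK:ab}.
The localization argument is that of Givental \cite{Givental:equivariant} and Brown \cite{Brown}; compare \cite[Theorem 5.4]{CFKoto}.
Lemma~\ref{lem:shift} is a variant of \cite[\S8]{CG} and \cite[Lemma 2.7]{IK}, and flows of shift operators were used to prove the toric mirror theorem in \cite{Iritani:shift}.
When $B$ is a point, Proposition~\ref{prop:product} is essentially the Grassmannian case of the theorem on big $I$-functions in \cite{CFKim}.

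Section~\ref{sec:GW} collects what we need about Givental cones, and Section~\ref{sec:flag} describes the embedding.
Section~\ref{sec:main} derives the mirror theorem from Proposition~\ref{prop:product}, which is proved in Section~\ref{sec:product}.

\section{Genus zero Gromov--Witten theory}\label{sec:GW}

\subsection{Givental cone}
Let $X$ be a smooth projective variety with Novikov variable $Q=Q_X$.
Fix a commutative $\C$-algebra $K$ of coefficients and a possibly infinite set $x$ of formal variables.
Identities between power series in $(Q,x)$ are understood coefficient by coefficient, and $\equiv$ denotes equality of constant terms.
Each monomial in $(Q,x)$ has finitely many divisors, so we can argue by induction on divisibility.
Odd cohomology classes are paired with odd variables in the usual way.

An \emph{input} is a series $\bt(z)\in H^*(X;K)[z][\![Q,x]\!]$ with $\bt\equiv0$.
Write $X_{n,d}=\ovcM_{0,n+1}(X,d)$, with markings numbered $0,\dots,n$.
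Given a cohomology class $\Theta$ on each $X_{n,d}$, put
\begin{multline}\label{eqn:J}
\cJ_X(\bt;\Theta)=z+\bt(z)\\
+\sum_{(n,d)\neq(0,0),(1,0)}\frac{Q^d}{n!}\,
\ev_{0*}\left(\frac{\Theta}{z-\psi_0}\prod_{i=1}^n\ev_i^*\bt(-\psi_i)\cap[X_{n,d}]^\vir\right),
\end{multline}
with $1/(z-\psi_0)$ expanded in powers of $z^{-1}$.
The \emph{Givental cone} $\cL_X$ consists of the series $\cJ_X(\bt;1)$.
These are the sign conventions of \cite{CFKoto}.

Since the $\psi$-classes are nilpotent, \eqref{eqn:J} also makes sense for inputs in $H^*(X;K)[\![z]\!][\![Q,x]\!]$.
We write $\hcL_X\subset H^*(X;K)(\!(z)\!)[\![Q,x]\!]$ for the resulting larger cone.
Both cones are preserved by homomorphisms of coefficient algebras.

\begin{remark}\label{rmk:induction}
In the sum in \eqref{eqn:J} we have $d\neq0$ or $n\geq2$.
So the coefficient of a monomial in this sum depends only on the coefficients in $\bt$ of the proper divisors of that monomial.
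\end{remark}

For a $z$-independent input $\tau$, define the fundamental solution by $M(\tau)\phi=\partial_\phi\cJ_X(\tau;1)$, where $\partial_\phi$ is the derivative in the direction $\phi\in H^*(X)$.
Let $\star_\tau$ be the quantum product.

\begin{theorem}[{\cite{Givental:symplectic}, \cite[\S\S6, 8]{CG}}]\label{thm:ruling}
We have $z\partial_\phi M(\tau)=M(\tau)\circ(\phi\,\star_\tau)$.
The points of $\cL_X$ are exactly the series $zM(\tau)v$ with
\[
\tau\in H^*(X;K)[\![Q,x]\!],\quad v\in H^*(X;K)[z][\![Q,x]\!],\quad\tau\equiv0,\quad v\equiv1.
\]
\end{theorem}

The same description holds for $\hcL_X$, with $[\![z]\!]$ in place of $[z]$.
To see this, let $z+\bt$ be the part of $zM(\tau)v$ with nonnegative powers of $z$.
The identity $zM(\tau)v=\cJ_X(\bt;1)$ extends to power series $v$ by $z$-adic continuity.
The map $(\tau,v)\mapsto\bt$ is bijective, because the coefficient of a monomial in $\bt-\tau-z(v-1)$ involves only the coefficients of its proper divisors in $\tau$ and $v$.

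Taking $\phi=1$ gives $M(\tau+a)=e^{a/z}M(\tau)$ for a $z$-independent scalar $a\equiv0$.
Absorbing the remaining factor into $v$, we get
\begin{equation}\label{eqn:scalar}
e^{a(z)/z}\cL_X=\cL_X\qquad\text{for all }a(z)\in K[z][\![Q,x]\!]\text{ with }a\equiv0.
\end{equation}

\subsection{Quantum Riemann--Roch theorem and zero loci}
For a vector bundle $E$ on $X$, let $E_{n,d}$ be the $K$-theory class on $X_{n,d}$ with fiber $H^0(\varphi^*E)-H^1(\varphi^*E)$ at a stable map $\varphi$.
Put $E'=E_{n,d}-\ev_0^*E$.
This class is additive in $E$ and vanishes for trivial bundles.
If $E$ is globally generated, then $E'$ is a vector bundle of rank $c_1(E)\cdot d$, whose fiber is the space of sections vanishing at the marking $0$.
We write $e_y(E)=\prod_\epsilon(y+\epsilon)$, the product over the Chern roots of $E$, and $e=e_0$.

Let $\kappa$ be one of the formal variables.
A series $\bc(y)\in1+\kappa K[y][\![\kappa]\!]$ defines a multiplicative class $\bc(E)=\prod_\epsilon\bc(\epsilon)$.
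Set
\[
\Delta_\bc(y)=\exp\Bigl(\sum_{m\geq0}\frac{B_m}{m!}(-z\partial_y)^{m-1}\log\bc(y)\Bigr),
\]
where $\partial_y^{-1}=\int_0^y$ and $\sum_mB_mu^m/m!=u/(e^u-1)$.
Note that $z\log\Delta_\bc(y)\in\kappa K[y,z][\![\kappa]\!]$.

\begin{theorem}[{\cite[Corollary 4]{CG}}]\label{thm:QRR}
Multiplication by $\prod_\epsilon\Delta_\bc(\epsilon)$, where $\epsilon$ runs over the Chern roots of $E$, maps $\cL_X$ bijectively onto the twisted cone, that is, the set of series $\cJ_X(\bt;\bc(E'))$.
\end{theorem}

Our $z$ is the $-z$ of \cite{CG}, and the term $m=1$ accounts for the factor $\sqrt{\bc(E)}$ used there to identify the twisted and untwisted pairings.

We abbreviate $\Delta=\Delta_{1+\kappa y}$.
The definition gives $(e^{-z\partial_y}-1)\log\Delta(y)=\log(1+\kappa y)$, and hence
\begin{equation}\label{eqn:difference}
\frac{\Delta(y)}{\Delta(y+kz)}=\prod_{c=1}^k\bigl(1+\kappa(y+cz)\bigr)\qquad(k\geq0).
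\end{equation}

Now let $E$ be globally generated, and let $\iota\colon Z\hookrightarrow X$ be the zero locus of a transverse section.
By \cite{KKP}, the sum of the classes $[Z_{n,d'}]^\vir$ over $\iota_*d'=d$ pushes forward to $e(E_{n,d})\cap[X_{n,d}]^\vir$.
Suppose that $\iota^*$ is surjective on cohomology and that $\iota_*$ is an isomorphism on $H_2(-,\Z)$.
Then
\begin{equation}\label{eqn:KKP}
\iota^*\cJ_X(\bt;e(E'))=\cJ_Z(\iota^*\bt;1).
\end{equation}
Indeed, the two sides have the same pairing with every class $\iota^*\phi$, because $\iota_*1=e(E)$ and $e(E')\ev_0^*e(E)=e(E_{n,d})$.
See \cite{Coates} for a more general statement.

\subsection{Shift operators acting on Givental cones}

\begin{lemma}\label{lem:shift}
Let $\partial_1,\dots,\partial_r$ be $\C$-linear derivations of $K$, let $a_1,\dots,a_r\in K[\![z]\!]$, and put $D=\sum_ia_ie^{z\partial_i}$.
If $f\in\hcL_X$ and $q$ is a new formal variable, then $e^{qD/z}f\in\hcL_X$.
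\end{lemma}

\begin{proof}
By Theorem~\ref{thm:ruling} and the chain rule, $z\partial_i\circ M(\tau)=M(\tau)\circ\nabla_i$, where $\nabla_i=z\partial_i+(\partial_i\tau)\star_\tau$.
Thus
\[
D\bigl(M(\tau)v\bigr)=M(\tau)w,\qquad w=w(\tau,v):=\sum_ia_ie^{\nabla_i}v.
\]
As $\nabla_i$ raises the total order in $z$ and the formal variables, $w$ is a well-defined power series in all of them.

Now let $\tau$ and $v$ depend on $q$.
The series $g=zM(\tau)v$ satisfies $z\partial_qg=Dg$ provided that
\[
z\partial_qv+(\partial_q\tau)\star_\tau v=w.
\]
Since $v\equiv1$, there is a unique $z$-independent class $\xi=\xi(\tau,v)$ with $\xi\star_\tau v|_{z=0}=w|_{z=0}$.
So it suffices to solve
\[
\partial_q\tau=\xi,\qquad\partial_qv=z^{-1}(w-\xi\star_\tau v).
\]
The right-hand sides contain no negative powers of $z$.
We solve this system order by order in $q$, starting from a pair $(\tau,v)$ that represents $f$.
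The resulting $g$ lies in $\hcL_X$, and it equals $e^{qD/z}f$ because $z\partial_qg=Dg$ and $g|_{q=0}=f$.
\end{proof}

\section{Flag bundles and products of Grassmannians}\label{sec:flag}

\subsection{Partial flag bundles}
Let $B$ be a smooth projective variety and $V$ a vector bundle on $B$ with $V^\vee$ globally generated.
Fix $0<r_1<\dots<r_l<r_{l+1}:=\rank V$.
The flag bundle $\Fl(r_\bullet,V)$ carries tautological bundles $S_1\subset\dots\subset S_l\subset S_{l+1}:=V$ with $\rank S_m=r_m$.
It is a GIT quotient of
\[
\widetilde V=\bigoplus_{m=1}^{l-1}\Hom(\cO_B^{\oplus r_m},\cO_B^{\oplus r_{m+1}})\oplus\Hom(\cO_B^{\oplus r_l},V)
\]
by $\prod_{m=1}^l\mathrm{GL}_{r_m}(\C)$.
The diagonal torus $\T$ has equivariant parameters $\lambda=(\lambda_i^{(m)})$, which are permuted by the Weyl group $\W=\prod_{m=1}^l\mathfrak S_{r_m}$.
It acts with weights $\lambda_i^{(m)}-\lambda_j^{(m+1)}$ on the trivial summands of $\widetilde V$, and with weight $\lambda_i^{(l)}$ on the $i$-th copy of $V$.

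\begin{notation}
In the following, $1\leq m\leq l$ and $1\leq i\leq r_m$.
\begin{enumerate}
\item
The Chern roots of the bundles $S_m^\vee$ are $H=(H_i^{(m)})$.
A curve class which projects to $d$ in $B$, and on which $S_m^\vee$ has degree $n_m$, has Novikov monomial $Q_B^d\prod_m(q^{(m)})^{n_m}$.
\item
The index $k=(k_i^{(m)})$ runs over tuples of nonnegative integers.
We put $|k^{(m)}|=\sum_ik_i^{(m)}$ and $q^{|k|}=\prod_m(q^{(m)})^{|k^{(m)}|}$.
For formal variables $t^{(m)}$ we put $t\cdot\lambda=\sum_{m,i}t^{(m)}\lambda_i^{(m)}$.
\item
If $\delta_j$ are the Chern roots of $V$, we set $H_j^{(l+1)}=\lambda_j^{(l+1)}=-\delta_j$ and $k_j^{(l+1)}=0$.
\item
For $n\in\Z$ let $[y]_n=\prod_{c\leq n}(y+cz)/\prod_{c\leq0}(y+cz)$.
Then
\begin{equation}\label{eqn:cocycle}
[y]_{n+n'}=[y]_n\,[y+nz]_{n'}.
\end{equation}
\item
For $h=(h_1,\dots,h_r)$ and $k\in\Z^r$, put $\omega(h)=\prod_{i<j}(h_i-h_j)$ and
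\begin{equation}\label{eqn:Hyp}
\Hyp_k(h):=\prod_{i\neq j}[h_i-h_j]_{k_i-k_j}=(-1)^{(r-1)|k|}\frac{\omega(h+kz)}{\omega(h)}.
\end{equation}
The equality follows from $[y]_n[-y]_{-n}=(-1)^n(y+nz)/y$.
For several groups of variables, $\omega(H)$ and $\Hyp_k(H)$ denote the products of these expressions over $1\leq m\leq l$.
\end{enumerate}
\end{notation}

\begin{remark}\label{rmk:roots}
By \eqref{eqn:Hyp}, the sums over $k$ below have the form $a(H)/\omega(H)$, where $a$ is a $\W$-anti-invariant power series.
The quotient is a $\W$-invariant power series, and so defines a cohomology class.
Let $p$ be the projection from the fiber product of the complete flag bundles of $S_1,\dots,S_l$.
On that space the $H_i^{(m)}$ are cohomology classes, and $p_*\omega(H)=\pm|\W|$.
Hence $a(H)/\omega(H)=\pm p_*a(H)/|\W|$.
We may therefore use relations among Chern classes in each term of such a sum separately.
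\end{remark}

\subsection{Flag bundles as zero loci}\label{subsec:embedding}
Choose an embedding $V\subset\cO_B^{\oplus N}$ as a subbundle, which exists because $V^\vee$ is globally generated.
Put
\[
X=B\times\prod_{m=1}^l\Gr(r_m,N),\qquad E=\bigoplus_{m=1}^lS_m^\vee\otimes\cQ_{m+1}.
\]
Here $S_m$ is the tautological subbundle of the $m$-th Grassmannian, $S_{l+1}=V$, and $\cQ_m=\cO^{\oplus N}/S_m$.
The bundle $E$ is globally generated.

The maps $S_m\to\cO^{\oplus N}\to\cQ_{m+1}$ define a section of $E$.
Its zero scheme is defined by the conditions $S_m\subset S_{m+1}$, so it is $\Fl(r_\bullet,V)$.
This is smooth of codimension $\sum_mr_m(N-r_{m+1})=\rank E$, so the section is transverse.
The cohomology of $\Fl(r_\bullet,V)$ is generated over $H^*(B)$ by the Chern classes of the $S_m$.
For both $X$ and $\Fl(r_\bullet,V)$, the projection to $B$ and the degrees of the $S_m^\vee$ identify $H_2(-,\Z)$ with $H_2(B,\Z)\oplus\Z^l$.
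Thus \eqref{eqn:KKP} applies to $\iota\colon\Fl(r_\bullet,V)\hookrightarrow X$.

\subsection{Givental cone of the prequotient}
The $\T$-equivariant invariants of $\widetilde V$ are defined by localization to the zero section.
Accordingly, the cone $\cL_{\widetilde V}$ of \cite{CFKoto} consists of the series $\cJ_B(\bt;e_\T(\widetilde V')^{-1})$, where $e_\T$ is the equivariant Euler class and the input has coefficients in $K=\C[\lambda]$.

Write $\cQ=\cQ_{l+1}=\cO_B^{\oplus N}/V$.
Trivial bundles do not contribute to $\widetilde V'$, and $V'=-\cQ'$.
So the points of $\cL_{\widetilde V}$ are the series
\begin{equation}\label{eqn:prequotient}
\cJ_B\Bigl(\bt;\prod_{i=1}^{r_l}e_{\lambda_i^{(l)}}(\cQ')\Bigr).
\end{equation}
Such a point is $\W$-invariant if and only if $\bt$ is.

\section{Mirror theorem}\label{sec:main}

We keep the notation of Section~\ref{sec:flag}.

\begin{theorem}[{\cite[Theorem 4.1]{CFKoto}}]\label{thm:main}
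Suppose that $V^\vee$ is globally generated and that $z\cdot I^\lambda_{\widetilde V}\in H^*(B)[\lambda]^\W[z,z^{-1}][\![Q_B,x]\!]$ is a point of $\cL_{\widetilde V}$.
Put
\[
I_{\Fl(r_\bullet,V)}=\sum_k
\frac{q^{|k|}\,e^{t\cdot(H+kz)/z}\,\Hyp_k(H)\,I_{\widetilde V}^{H+kz}}
{\prod_{m=1}^l\prod_{i=1}^{r_m}\prod_{j=1}^{r_{m+1}}\bigl[H_i^{(m)}-H_j^{(m+1)}\bigr]_{k_i^{(m)}-k_j^{(m+1)}}}.
\]
Then $z\cdot I_{\Fl(r_\bullet,V)}$ is a point of $\cL_{\Fl(r_\bullet,V)}$.
\end{theorem}

We deduce the theorem from the case of a trivial Grassmann bundle, whose proof occupies Section~\ref{sec:product}.

\begin{proposition}\label{prop:product}
Let $B$ be any smooth projective variety, and let $0<r<N$.
Let $f(\lambda)$ be a point of $\cL_B$ with coefficients in $K[\lambda_1,\dots,\lambda_r]$, symmetric in the $\lambda_i$.
Then
\[
\sum_{k\in\Z_{\geq0}^r}q^{|k|}\frac{\Hyp_k(H)}{\prod_{i=1}^r[H_i]_{k_i}^N}\,f(H+kz)
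\]
is a point of $\cL_{B\times\Gr(r,N)}$ with coefficients in $K$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Apply Proposition~\ref{prop:product} once for each of the $l$ Grassmannians.
At each stage the Grassmannians already treated are part of the base, and the unused variables $\lambda_i^{(m)}$ are part of $K$.
For every $\W$-invariant point $f(\lambda)$ of $\cL_B$ with coefficients in $\C[\lambda]$, this gives
\begin{equation}\label{eqn:Phi}
\Phi f:=\sum_kq^{|k|}\frac{\Hyp_k(H)}{\prod_{m,i}[H_i^{(m)}]^N_{k_i^{(m)}}}\,f(H+kz)\in\cL_X.
\end{equation}

Introduce a new formal variable $\kappa$.
Call a series \emph{polynomial in $\kappa$} if its coefficient at each monomial in $(Q_B,q,t,x)$ is so.
On such series we define the substitution
\[
\rho\colon\quad\kappa\mapsto\mu^{-1},\qquad Q_X^\beta\mapsto\mu^{c_1(E)\cdot\beta}Q_X^\beta,
\]
where $Q_X=(Q_B,q)$.
It will convert total Chern classes into Euler classes.
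For an effective class $d$ of $B$ we have $c_1(E)\cdot d=r_l\,c_1(\cQ)\cdot d\geq0$.

\medskip
\noindent\emph{Step 1: untwisting on $B$.}
Write $z\cdot I^\lambda_{\widetilde V}$ in the form \eqref{eqn:prequotient}.
Let $\tilde\bt$ be obtained from its input $\bt$ by $Q_B^d\mapsto\kappa^{c_1(E)\cdot d}Q_B^d$, so that $\rho(\tilde\bt)=\bt$.
Put
\[
g(\lambda)=\cJ_B(\tilde\bt;\bc(\cQ')),\qquad\bc(y)=\prod_{i=1}^{r_l}\bigl(1+\kappa(\lambda_i^{(l)}+y)\bigr).
\]
As $\cQ'$ is a vector bundle of rank $c_1(\cQ)\cdot d$, the series $g$ is polynomial in $\kappa$, and
\[
\rho(g)=\cJ_B\Bigl(\bt;\prod_{i=1}^{r_l}e_{\mu+\lambda_i^{(l)}}(\cQ')\Bigr).
\]
In particular $\rho(g)$ is polynomial in $\mu$, and $\rho(g)|_{\mu=0}=z\cdot I^\lambda_{\widetilde V}$.

Define
\[
\Delta_E(\lambda)=\prod_{m=1}^l\prod_{i=1}^{r_m}\frac{\Delta(\lambda_i^{(m)})^N}{\prod_{j=1}^{r_{m+1}}\Delta(\lambda_i^{(m)}-\lambda_j^{(m+1)})},
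\qquad f=e^{t\cdot\lambda/z}\,\Delta_E(\lambda)^{-1}g.
\]
The factors of $\Delta_E(\lambda)$ with $m<l$ are scalars of the type in \eqref{eqn:scalar}, and so is $e^{t\cdot\lambda/z}$.
The factor with $m=l$ equals $\prod_i\prod_\epsilon\Delta(\lambda_i^{(l)}+\epsilon)$, where $\epsilon$ runs over the Chern roots of $\cQ$.
It agrees with $\prod_\epsilon\Delta_\bc(\epsilon)$ up to another such scalar, which comes from the constant of integration in $\partial_y^{-1}$.
By Theorem~\ref{thm:QRR} and \eqref{eqn:scalar}, $f$ is therefore a point of $\cL_B$.
It is $\W$-invariant and has coefficients in $\C[\lambda]$.

\medskip
\noindent\emph{Step 2: twisting on $X$.}
In $K$-theory, $E=\sum_mS_m^\vee\otimes(\cO^{\oplus N}-S_{m+1})$.
So $\Delta_E(H)$ is the product of $\Delta$ over the Chern roots of $E$.
By \eqref{eqn:Phi} and Theorem~\ref{thm:QRR}, there is an input $\bu$ with
\begin{equation}\label{eqn:twisted}
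F^\tw:=\Delta_E(H)\,\Phi f=\cJ_X\Bigl(\bu;\sum_j\kappa^jc_j(E')\Bigr).
\end{equation}
Setting $P_k=\Delta_E(H)/\Delta_E(H+kz)$, we have
\begin{equation}\label{eqn:Ftw}
F^\tw=\sum_kq^{|k|}P_k\,e^{t\cdot(H+kz)/z}\frac{\Hyp_k(H)}{\prod_{m,i}[H_i^{(m)}]^N_{k_i^{(m)}}}\,g(H+kz).
\end{equation}

To compute $P_k$, fix $(m,i)$ and abbreviate
\[
h=H_i^{(m)},\qquad n=k_i^{(m)},\qquad y_j=h-H_j^{(m+1)},\qquad n_j=k_j^{(m+1)}.
\]
Let $\epsilon$ run over the Chern roots of $\cQ_{m+1}$.
We use $\cQ_{m+1}=\cO^{\oplus N}-S_{m+1}$, as Remark~\ref{rmk:roots} allows, and then \eqref{eqn:difference}.
The $(m,i)$-th factor of $P_k$ becomes
\begin{multline}\label{eqn:P}
\prod_\epsilon\frac{\Delta(h+\epsilon)}{\Delta(h+\epsilon+nz)}\cdot\prod_j\frac{\Delta(y_j+(n-n_j)z)}{\Delta(y_j+nz)}\\
=\prod_\epsilon\prod_{c=1}^n\bigl(1+\kappa(h+\epsilon+cz)\bigr)\cdot\prod_j\prod_{c=n-n_j+1}^n\bigl(1+\kappa(y_j+cz)\bigr).
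\end{multline}
Thus $P_k$ is a product of
\[
\sum_{m=1}^l\bigl((N-r_{m+1})|k^{(m)}|+r_m|k^{(m+1)}|\bigr)
\]
factors of the form $1+\kappa y$.
This number is the degree of $E$ on the curve class of $q^{|k|}$.
Hence $\rho$ acts on $q^{|k|}P_k$ by replacing each factor $1+\kappa y$ with $\mu+y$.

\medskip
\noindent\emph{Step 3: restriction to the flag bundle.}
By \eqref{eqn:Ftw} and \eqref{eqn:P}, $F^\tw$ is polynomial in $\kappa$ and $\rho(F^\tw)$ is polynomial in $\mu$.
The same then holds for $\bu$ and $\rho(\bu)$.
Moreover $\bu$ vanishes at $Q_B=q=t=x=0$, since $F^\tw=z$ there.
We can therefore apply $\rho$ to \eqref{eqn:twisted} term by term.
Since $E'$ has rank $c_1(E)\cdot\beta$ in degree $\beta$, we obtain
\[
\rho(F^\tw)=\cJ_X(\rho(\bu);e_\mu(E')).
\]
Setting $\mu=0$ and using \eqref{eqn:KKP}, we find that $\iota^*\rho(F^\tw)|_{\mu=0}$ lies in $\cL_{\Fl(r_\bullet,V)}$.

It remains to identify this point.
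In \eqref{eqn:Ftw}, $g$ has become $z\cdot I_{\widetilde V}$, and the factor \eqref{eqn:P} has become
\[
\prod_\epsilon[h+\epsilon]_n\cdot\prod_j\frac{[y_j]_n}{[y_j]_{n-n_j}}=\frac{[h]_n^N}{\prod_j[y_j]_{n-n_j}}.
\]
The numerators $[h]_n^N$ cancel the denominator in \eqref{eqn:Ftw}, and what remains is $z\cdot I_{\Fl(r_\bullet,V)}$.
\end{proof}

\section{Proof of Proposition \ref{prop:product}}\label{sec:product}

Put $Y=B\times\Gr(r,N)$, and let $S$ be the tautological subbundle.
Let $\bbS=(\C^\times)^N$ act trivially on $B$ and with weights $-\nu_1,\dots,-\nu_N$ on $\C^N$.
In this section $e$ is the $\bbS$-equivariant Euler class.
The equivariant version of the series in Proposition~\ref{prop:product} is $F(H,z)$, where
\[
F(h,z)=\sum_{k\in\Z_{\geq0}^r}q^{|k|}A_k(h,z)f(h+kz),\qquad
A_k(h,z)=\frac{\Hyp_k(h)}{\prod_{i=1}^r\prod_{b=1}^N[h_i-\nu_b]_{k_i}}.
\]
Each coefficient of $F$, as a series in $(Q_B,q,x)$, is a rational function symmetric in $h$.
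An antisymmetric polynomial is divisible by $\omega(h)$, so the denominator $\omega(h)$ in \eqref{eqn:Hyp} cancels in the sum.
The denominators of the coefficients of $F$ are thus products of the linear forms
\begin{equation}\label{eqn:denominators}
z\qquad\text{and}\qquad h_i-\nu_b+cz\quad(c\geq1).
\end{equation}

\subsection{Restrictions to the fixed components}
The fixed components of $Y$ are the $B\times\{\alpha\}$, where $\alpha$ is an $r$-element subset of $\{1,\dots,N\}$.
There $H$ restricts to $\nu_\alpha=(\nu_a)_{a\in\alpha}$.
The normal bundle is trivial, and its fiber $T_\alpha$ has weights $\nu_a-\nu_b$ for $a\in\alpha$, $b\notin\alpha$.
When $\alpha$ is fixed, we index the coordinates of $h$, $\lambda$ and $k$ by $\alpha$, and write $\bone_a$ for the $a$-th unit vector.

An \emph{edge from $\alpha$} is a triple $\gamma=(a,b,s)$ with $a\in\alpha$, $b\notin\alpha$ and $s\geq1$.
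We set
\[
\alpha_\gamma=(\alpha\setminus\{a\})\cup\{b\},\qquad w_\gamma=\frac{\nu_b-\nu_a}{s},\qquad
C_\gamma=\Res_{z=w_\gamma}A_{s\bone_a}(\nu_\alpha,z).
\]
Consider the following conditions on a collection $(G_\alpha)$ of series in $(Q_B,q,x)$ with coefficients in $H^*(B;K)\otimes\C(\nu,z)$.
\begin{itemize}
\item[\textbf{(A)}]
Away from $z=0,\infty$, the coefficients of $G_\alpha$ have at most simple poles, located at the $w_\gamma$ for the edges $\gamma=(a,b,s)$ from $\alpha$, and
\[
\Res_{z=w_\gamma}G_\alpha=q^s\,C_\gamma\,G_{\alpha_\gamma}(w_\gamma).
\]
\item[\textbf{(B)}]
The Laurent expansion of $G_\alpha$ at $z=0$ lies in $\hcL_B$, with coefficients in $K\otimes\C(\nu)$ and formal variables $(q,x)$.
\end{itemize}
The value $G_{\alpha_\gamma}(w_\gamma)$ is defined: as $a\notin\alpha_\gamma$, no edge $\gamma'$ from $\alpha_\gamma$ has $w_{\gamma'}=w_\gamma$.

The next lemma is the computation of Givental \cite{Givental:equivariant} and Brown \cite{Brown} for the target $Y$.

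\begin{lemma}\label{lem:cone}
Let $\bt$ be an input with values in $H^*_\bbS(Y;K)$, and let $G=\cJ_Y(\bt;1)$ be defined by \eqref{eqn:J} in equivariant cohomology.
The restrictions $G_\alpha$ of $G$ to the fixed components are expansions at $z=\infty$ of series that satisfy \textup{\textbf{(A)}} and \textup{\textbf{(B)}}.
\end{lemma}

\begin{proof}
By virtual localization \cite{GP}, $[Y_{n,d}]^\vir$ is the sum of the virtual classes of the fixed loci, each divided by the Euler class of its virtual normal bundle.
The loci that contribute to $G_\alpha$ are those on which $\ev_0$ maps to $B\times\{\alpha\}$.
Restricting the push-forward to $B\times\{\alpha\}$ multiplies their contributions by $e(T_\alpha)$.

An irreducible component of a fixed stable map either maps into a fixed component of $Y$, or is constant in $B$ and covers a coordinate line in $\Gr(r,N)$.
The covers leaving $\alpha$ correspond to the edges $\gamma=(a,b,s)$: we take the degree $s$ map $\varphi$ from $\PP^1$ to the line joining $\alpha$ and $\alpha_\gamma$, totally ramified over these two points.
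Its cotangent weights at the two ends are $w_\gamma$ and $-w_\gamma$.
The pull-back of $TB$ is trivial of weight zero, so it adds neither obstructions nor normal directions.
The covers of type $\gamma$ are parametrized by $B$ and have automorphism group $\Z/s$.

We first compute the factor attached to such a cover.
Let $L$ be an equivariant line bundle on $\PP^1$ of degree $j$, whose fiber $L_0$ at the end over $\alpha$ has weight $y$.
The weights of $H^0(L)-H^1(L)-L_0$, counted with signs, are the linear factors of $[y]_j$ at $z=w_\gamma$.
Now $T\!\Gr=S^\vee\otimes\C^N-S^\vee\otimes S$ in $K$-theory, and $\varphi^*S^\vee$ is a sum of line bundles with weights $\nu_\alpha$ and degrees $s\bone_a$.
Also $H^1(\varphi^*T\!\Gr)=0$.
So the weights of $H^0(\varphi^*T\!\Gr)-T_\alpha$ are the linear factors of $A_{s\bone_a}(\nu_\alpha,z)^{-1}$ at $z=w_\gamma$.
Exactly one of these factors vanishes, namely $\nu_a-\nu_b+sz=s(z-w_\gamma)$.
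The others make up the moving part, and therefore
\begin{equation}\label{eqn:edge}
\frac1s\cdot\frac{e(T_\alpha)}{e\bigl(H^0(\varphi^*T\!\Gr)^{\mathrm{mov}}\bigr)}=C_\gamma.
\end{equation}

Say that a fixed map is \emph{of the first kind} if the marking $0$ lies on a cover, of type $\gamma$ say.
Then $\psi_0=w_\gamma$, and there are three possibilities for the other end of the cover.
\begin{itemize}
\item It is an unmarked smooth point. The extra infinitesimal automorphism gives the factor $w_\gamma$.
\item It is a marking. This gives $\bt_{\alpha_\gamma}(w_\gamma)$, where the subscript denotes restriction.
\item It is a node, at which an arbitrary fixed stable map is attached by its marking $0$. Gluing and smoothing the node give the factor $e(T_{\alpha_\gamma})/(w_\gamma-\psi_0)$ on the attached map.
\end{itemize}
These are the three terms of \eqref{eqn:J} for $G_{\alpha_\gamma}$, evaluated at $z=w_\gamma$.
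By \eqref{eqn:edge}, the maps of the first kind contribute in total
\[
R_\alpha(z)=\sum_{\gamma=(a,b,s)}\frac{q^s\,C_\gamma\,G_{\alpha_\gamma}(w_\gamma)}{z-w_\gamma}.
\]

For every other fixed map, the marking $0$ lies on a maximal connected subcurve $\Sigma$ mapping to $B\times\{\alpha\}$.
With its markings and the nodes that join it to the rest of the curve, $\Sigma$ is a stable map to $B$, and the fixed part of its obstruction theory is that of stable maps to $B$.
The moving part is $H^0(\Sigma,\cO)\otimes T_\alpha$, which cancels the factor $e(T_\alpha)$.
Each further marking on $\Sigma$ carries $\bt_\alpha(-\psi)$.
At each joining node a map of the first kind is attached, with the factor $e(T_\alpha)/(-\psi-w_\gamma)$, and the sum over these attached maps is $R_\alpha(-\psi)$.
Adding all contributions, we get
\[
G_\alpha=\cJ_B(\bt_\alpha+R_\alpha;1).
\]
Since $R_\alpha$ is regular at $z=0$, this proves \textbf{(B)}.
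The $\psi$-classes for $B$ are nilpotent, so the coefficients of $G_\alpha-R_\alpha$ are Laurent polynomials in $z$.
This proves \textbf{(A)}.
\end{proof}

\subsection{Verification of the two conditions}

\begin{lemma}\label{lem:F}
The series $F_\alpha=F(\nu_\alpha,z)$ satisfy \textup{\textbf{(A)}} and \textup{\textbf{(B)}}.
\end{lemma}

\begin{proof}
By \eqref{eqn:denominators}, a pole of $F_\alpha$ other than $0,\infty$ has the form $w=(\nu_b-\nu_a)/s$ with $a\in\alpha$, $b\neq a$ and $s\geq1$.
The terms of $F_\alpha$ with $k_a<s$ are regular at $w$.
By \eqref{eqn:cocycle} we have $A_{k+k'}(h,z)=A_k(h,z)A_{k'}(h+kz,z)$.
So the terms with $k_a\geq s$ add up to
\[
q^s\,A_{s\bone_a}(\nu_\alpha,z)\,F(\nu_\alpha+sz\bone_a,z).
\]
At $z=w$, the vector $\nu_\alpha+sz\bone_a$ is $\nu_\alpha$ with $\nu_a$ replaced by $\nu_b$.
There each linear form \eqref{eqn:denominators} has a negative coefficient of $\nu_a$, so the last factor is regular at $w$.
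If $b\in\alpha$, then $A_{s\bone_a}(\nu_\alpha,z)$ is also regular at $w$, because $\omega(\nu_\alpha+sz\bone_a)$ cancels the simple zero of its denominator.
If $b\notin\alpha$, then $\gamma=(a,b,s)$ is an edge, and we get at most a simple pole with residue $q^sC_\gamma F_{\alpha_\gamma}(w_\gamma)$.
This proves \textbf{(A)}.

For $a\in\alpha$ put $p_a(y)=\prod_{b\neq a}(y-\nu_b)$.
Let $K'$ be obtained from $K\otimes\C(\nu)[\lambda]$ by inverting $\omega(\lambda)$ and the $p_a(\lambda_a)$.
Write $\partial_a=\partial/\partial\lambda_a$ and define
\begin{align*}
D_a&=(-1)^{r-1}\,\omega(\lambda)^{-1}\circ e^{z\partial_a}\circ p_a(\lambda_a)^{-1}\circ\omega(\lambda)\\
&=(-1)^{r-1}\frac{\omega(\lambda+z\bone_a)}{\omega(\lambda)\,p_a(\lambda_a+z)}\,e^{z\partial_a}.
\end{align*}
The first expression shows that the $D_a$ commute.
Together with \eqref{eqn:Hyp}, it gives
\[
\exp\Bigl(\frac qz\sum_{a\in\alpha}D_a\Bigr)f
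=\sum_k\frac{q^{|k|}\,\Hyp_k(\lambda)\,f(\lambda+kz)}{\prod_{a\in\alpha}\bigl(k_a!\,z^{k_a}\prod_{c=1}^{k_a}p_a(\lambda_a+cz)\bigr)}.
\]
The second expression shows that $D_a\in K'[\![z]\!]\,e^{z\partial_a}$.
So this series lies in $\hcL_B$ by Lemma~\ref{lem:shift}.
The specialization $\lambda=\nu_\alpha$ is defined on $K'$.
Since $k_a!\,z^{k_a}=[\nu_a-\nu_a]_{k_a}$, it takes the series to the Laurent expansion of $F_\alpha$ at $z=0$.
This proves \textbf{(B)}.
\end{proof}

\subsection{Completion of the proof}
Expand $F(h,z)$ at $z=\infty$.
By \eqref{eqn:denominators}, the coefficients of the expansion are polynomial in $h$ and $\nu$, and they are symmetric in $h$.
Hence
\[
F(H,z)\in H^*_\bbS(Y;K)(\!(z^{-1})\!)[\![Q_B,q,x]\!].
\]
Let $z+\bt(z)$ be its part with nonnegative powers of $z$.
Then $\bt$ is an input, and we put $G=\cJ_Y(\bt;1)$ as in Lemma~\ref{lem:cone}.
By construction, every coefficient of $F_\alpha-G_\alpha$ vanishes at $z=\infty$.

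We claim that $F_\alpha=G_\alpha$ for all $\alpha$.
Fix a monomial in $(Q_B,q,x)$, and assume that the coefficients of its proper divisors agree for all $\alpha$.
By Lemmas~\ref{lem:cone} and~\ref{lem:F}, both collections satisfy \textbf{(A)} and \textbf{(B)}.
By \textbf{(A)}, the coefficient of our monomial in $F_\alpha-G_\alpha$ has no pole away from $z=0,\infty$.
By \textbf{(B)} and Remark~\ref{rmk:induction}, it has no pole at $z=0$.
It is thus a polynomial in $z$ that vanishes at infinity, so it is zero.
The claim follows by induction.

Restriction to the fixed components is injective on $H^*_\bbS(Y;K)$, so $F(H,z)=\cJ_Y(\bt;1)$.
Setting $\nu=0$ gives Proposition~\ref{prop:product}, and this completes the proof of Theorem~\ref{thm:main}.
\qed

\end{document}
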